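\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Minimal Potentials with More Than\\[4pt] $2^n$ Distinct Depths}

\bigskip\bigskip
{\large\bf Abstract}
\end{center}

We prove, by construction, that for large $N$ a stable renormalizable
$S_N$-symmetric potential for one symmetric matrix can have more than $2.006^n$
local minima of pairwise different depths, where $n=N(N+1)/2$ is the number of
order parameters. This exceeds exponentially the $2^n$ minima obtained from a
double well in every entry.

\bigskip\bigskip

Rugged energy landscapes are usually traced to disorder, or to a long list of
independent couplings. A highly symmetric renormalizable potential has neither,
and one may ask how rugged it can nevertheless be. Solja\v{c}i\'{c} and Wilczek
\cite{SW} studied this question for a real symmetric $N\times N$ matrix $M$,
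with its $n=N(N+1)/2$ independent entries. Call a potential {\it admissible} if
it is a polynomial of degree at most four, unchanged by $M\to-M$ and by
simultaneous permutations of rows and columns. The number of admissible
couplings stays bounded as $N$ grows.

By placing each entry in a double well they obtained $2^n$ minima, and they
proved that $2^{n/2-O(N)}$ of these are unrelated by symmetry. (Dividing by the
order of the group improves this to $2^n/(2\,N!)$.) That the depths also take
exponentially many values was supported by numerics for $N\le6$ and by a
plausibility argument; as they noted, first-order perturbation theory gives only
polynomially many. There has since been work on permutation-invariant matrix
models \cite{Ram} and on symmetry breaking at critical points \cite{Arj}, but we
know of no improvement of these counts.

Throughout, a {\it minimum} is a local minimum with positive definite Hessian,
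and its {\it depth} is the value of the potential there. We shall prove the
following.

\begin{quote}
{\bf Theorem.} {\it For every sufficiently large $N$ there is a nonempty open set
of admissible potentials, each with positive definite quartic part, having at
least $C^{\,n-O(n^{7/8})}$ minima of pairwise different depths, where}
\begin{equation}\label{C}
C=2^{255/256}\,(9/4)^{15/2048}>2.006 .
\end{equation}
\end{quote}

Minima of different depths are of course inequivalent. Thus the base for
inequivalent minima rises above 2, and the same bound holds for the depths, for
which no exponential bound had been proved. By B\'ezout's theorem no base larger
than 3 is possible.

It helps to see first why the obvious approaches fall short. A quartic in one
variable has at most two minima, so potentials that treat the entries separately,
and their small perturbations within a bounded region, stop at $2^n$. The entries
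must cooperate. Without symmetry this can be arranged. Degtyarev, Itenberg and
Kharlamov \cite{DIK} showed that $m-1$ real quadrics in ${\mathbb{RP}}^m$ can meet
in a smooth curve with $2^{m-2}(m-3)+2$ components. The sum of their squares,
slightly perturbed, has a minimum near each bounded component, and hence more
than $2^m$ minima when $m$ is large. One could then divide $n$ variables into
blocks of $m$. An admissible potential, however, treats all pairs of labels
alike, so no such division can be written into it.

Our strategy is to let the matrix make the division itself. We split the labels
into a set $R$ of size $r\approx N/16$ and a set $S$ of size $q=N-r$. The
$R\times R$ block will be frozen into a large sign pattern that records a graph.
(A fixed sign pattern is also used to tell rows apart in \cite{SW}.) Each column
of the $R\times S$ block will feel this graph as a set of couplings, and will
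break into groups of 16 entries with $\frac94\,2^{16}$ minima each. The
$S\times S$ block will consist of double wells, which also serve to separate the
depths. Freezing costs an entropy proportional to $r^2$, while the gain is
proportional to $rq$. We shall build these pieces from the smallest upward, and
then realize them all in one admissible potential.

Two standard facts will be used repeatedly.

(i) If $f_\epsilon\to f$ in $C^2$ near a minimum $p$ of $f$, then $f_\epsilon$ has
a minimum tending to $p$, with depth tending to $f(p)$. This is the implicit
function theorem. It applies in particular to polynomials of bounded degree whose
coefficients converge. We follow only finitely many minima at a time, so distinct
minima stay distinct and unequal depths stay unequal.

(ii) Let polynomials $\phi_a$ vanish at $p$, and let their common zero set $Z$ be,
near $p$, a manifold whose tangent space at $p$ is the common kernel of the
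$d\phi_a$. If $p$ is a minimum of $f|_Z$, then as $K\to\infty$ the function
$f+K\sum\phi_a^2$ has a minimum tending to $p$, with depth tending to $f(p)$.
Indeed, in coordinates $(y,y')$ with $Z=\{y'=0\}$, the sum $\sum\phi_a^2$ is a
quadratic form in $y'$ with smooth coefficients, positive definite at $p$. Rescale
$y'$ by $K^{-1/2}$ and apply (i).

\medskip

We begin with a single group, which we call a star. It has a center $x_0$ and
$s=15$ leaves $x_1,\dots,x_s$. We claim that there are $\kappa>0$ and real numbers
$m_\tau,h_\tau$, with $m_1,\dots,m_s$ distinct, for which
\begin{equation}\label{G}
G=\sum_{\tau=0}^s\left(x_\tau^4+m_\tau x_\tau^2+h_\tau x_\tau\right)
+4\kappa\sum_{\tau=1}^s\left(x_\tau^2x_0+x_\tau x_0^2\right)
\end{equation}
has at least
\[
\Gamma=2^{s-2}(s+3)=\tfrac94\,2^{16}
\]
minima. As in \cite{DIK}, the extra factor of order $s$ comes from a curve cut out
by quadrics.

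Let $T$ be large, put $w_*=T^{4s+5}$, and let $p(w)$ be a quadratic with
$p'(w)=T^{-s-1}(w/w_*-1)$. For signs $e\in\{\pm1\}^s$ and $w>0$ consider
\[
f_e(w)=\sum_{i=1}^s e_iT^i\sqrt{w+T^{4i}}+p(w).
\]
The $i$th term of $f_e'$ has size at most $\min(T^iw^{-1/2},T^{-i})$. At
$w=T^{4j}$, with $1\le j\le s$, the $j$th term is $e_jT^{-j}/\sqrt8$, while every
other term, including $p'$, has size at most $T^{-j-1}$. At $w=T^{4s+4}$ and at
$w=2w_*$ the first $s$ terms have size at most $T^{-s-2}$, so $p'$ dominates. At
these $s+2$ points, in increasing order, $f_e'$ therefore has the signs
\[
e_1,\ e_2,\ \dots,\ e_s,\ -,\ + .
\]
After adding a small generic constant to $p'$, all zeros of all the $f_e'$ are
simple. Every consecutive pair $(-,+)$ then encloses a minimum of $f_e$. Summing
over $e$ gives $(s-1)2^{s-2}+2^s=\Gamma$ minima.

The $f_e$ are the restrictions of $\sum T^iy_i+p(w)$ to the $2^s$ branches of the
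curve $y_i^2=w+T^{4i}$, $i=1,\dots,s$. By (ii),
\[
K\sum_i\left(y_i^2-w-T^{4i}\right)^2+\sum_iT^iy_i+p(w)
\]
has $\Gamma$ minima for a large $K$, which we fix. With $y_i=K^{-1/4}x_i$ and
$w=K^{-1/2}\tilde w$, this function becomes
\[
\sum_{i=1}^s\left(x_i^4-2\tilde wx_i^2+m_ix_i^2+h_ix_i\right)
+(\mbox{a quadratic in }\tilde w),\qquad m_i=-2K^{1/2}T^{4i}.
\]
Now set $\tilde w=-2\kappa x_0$. Up to a constant we obtain (\ref{G}), except for
the terms
\[
x_0^4+4\kappa x_0^2\sum_{i=1}^sx_i
=\frac{\tilde w^4}{16\kappa^4}+\frac{\tilde w^2}{\kappa}\sum_{i=1}^sx_i .
\]
By (i) these can be added when $\kappa$ is large, which proves the claim. From now
on $G$ is fixed, independently of $N$.

\medskip

Next we construct the graph on $R$. An admissible potential cannot list the
coefficients $m_\tau,h_\tau$ row by row. We shall generate them by attaching each
row to a few auxiliary rows, whose entries are held at values dictated by their
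degrees in the graph.

For a large enough constant $H$ there are real numbers $t_\tau\ne t'_\tau$ with
\begin{equation}\label{t}
4\kappa(t_\tau+t'_\tau)=m_\tau,\qquad
4\kappa(t_\tau^2+t_\tau'^{\,2})=h_\tau+H\qquad(\tau=0,\dots,s).
\end{equation}
Fix $B>1+\max_\tau\max(|t_\tau|,|t'_\tau|)$, and put
\[
L=\lfloor\sqrt N/16\rfloor,\qquad \Delta=\lfloor L^{3/2}\rfloor,\qquad
D_0=\lceil B\Delta\rceil,\qquad D=s+2 .
\]
The graph has three kinds of vertices.

The {\it active} vertices are the triples $(\tau,a,b)$ with $0\le\tau\le s$ and
$1\le a,b\le L$. We join $(0,a,b)$ to each $(\tau,a,b)$ with $\tau\ge1$, forming
$L^2$ stars.

The {\it anchors} come in families of $L$ vertices. There are two families for
$\tau=0$, and $s+1$ families for each $\tau\ge1$. The vertex $(\tau,a,b)$ is
joined to the $a$th member of the first family belonging to $\tau$, and to the
$b$th member of each of the others. Every active vertex now has degree $D$, and
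every anchor has $L$ active neighbors.

Finally there is a {\it clique} of $3D_0$ vertices. We join each anchor to enough
of them to bring its degree to
\[
D_0+\lfloor\Delta t_\tau\rfloor+a,\qquad
D_0+\lfloor\Delta t'_\tau\rfloor+b,\qquad\mbox{or}\qquad D_0,
\]
according as it is the $a$th member of a first family, the $b$th member of a
second family, or a member of a later family. For large $L$ these numbers lie
between $L$ and $3D_0$, so this is possible.

Let $R$ be the set of all these vertices. There are $O(N^{3/4})$ inactive
vertices, each of degree greater than $D$, and $r=N/16+O(N^{3/4})$. Write $A$ for
the adjacency matrix, $J$ for the matrix of ones, $g_i$ for the degree of $i$, and
\[
\sigma=2A-J,\qquad \rho_i=\sum_k\sigma_{ik}=2g_i-r,\qquad
t(g)=\frac{g-D_0}{\Delta}.
\]
All entries of $\sigma$ are $\pm1$, and its diagonal entries are $-1$. On the
three types of anchor, $t(g_i)$ equals $t_\tau+O(L^{-1/2})$,
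$t'_\tau+O(L^{-1/2})$ and $0$ respectively.

We shall need one further property: for large $L$, an active vertex $i$ is
determined by the two sums $\sum_{k\sim i}g_k$ and $\sum_{k\sim i}g_k^2$ over its
neighbors. The first sum gives $\sum_{k\sim i}t(g_k)$. Since $t(D)\to-B$, this
tends, uniformly in $a$ and $b$, to $m_\tau/4\kappa-B$ for a leaf and to
$m_0/4\kappa-sB$ for a center. These $s+1$ limits are distinct, because the leaves
have distinct $m_\tau$ and $|m_0-m_\tau|/4\kappa<4B$. So $\tau$ is determined. The
two sums then give the unordered pair of degrees of the first two anchors of $i$.
Since $t_\tau\ne t'_\tau$, these degrees lie in disjoint ranges, and so they give
$a$ and $b$.

\medskip

We can now write the potential that each column of the $R\times S$ block is to
feel. For $x\in{\mathbb R}^R$ let $u=\sum_ix_i$, and define
\begin{equation}\label{Phi0}
\begin{split}
\Phi_0(x)={}&\sum_ix_i^4+2\kappa\sum_ix_i^2(\sigma x)_i+2\kappa c\sum_ix_i^2\\
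&+\omega\Big[(u-c)^2+\sum_i(g_i-D)\big(x_i-t(g_i)\big)^2\Big].
\end{split}
\end{equation}
We claim that for large $N$, suitable $c$, and large $\omega$, it has at least
$\frac12\Gamma^{L^2}$ minima.

By (ii) it is enough to find them on the affine space $Z$ where the bracket
vanishes. There $u=c$, and $x_i=t(g_i)$ for every inactive $i$. Since
$(\sigma x)_i=2(Ax)_i-c$ on $Z$, the potential reduces to
\[
\sum_ix_i^4+4\kappa\sum_{{\rm edges}\ ik}\left(x_i^2x_k+x_ix_k^2\right).
\]
By (\ref{t}), the anchors of an active vertex $i=(\tau,a,b)$ contribute
$m_\tau x_i^2+(h_\tau+H)x_i$, with errors $O(L^{-1/2})$ in the coefficients. The
terms in $H$ add up to a constant on $Z$. So, up to a constant,
$\Phi_0|_Z=\sum_{a,b}G_{ab}$, where $G_{ab}$ involves only the star $(a,b)$ and
tends uniformly to $G$. The stars are coupled only by the requirement that the
active components have a prescribed sum.

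We meet this requirement with a small Lagrange multiplier. Label $\Gamma$ minima of
$G$ by $\alpha$. They continue to minima of $G+\lambda\sum_\tau x_\tau$, which
remain in disjoint balls for $|\lambda|\le\lambda_0$. Let $u^\alpha(\lambda)$ be
the sum of the components of such a minimum. Its derivative is
$-{\bf 1}^T{\cal H}^{-1}{\bf 1}<0$, where ${\cal H}$ is the Hessian. Hence there is
an $\epsilon>0$ such that, for all $\alpha$,
\[
u^\alpha(\lambda_0)<u^\alpha(0)-2\epsilon,\qquad
u^\alpha(-\lambda_0)>u^\alpha(0)+2\epsilon .
\]
For large $L$ these branches persist for every $G_{ab}$, and the inequalities
remain true when their left sides are computed with $G_{ab}$.

Let $\bar u$ be the average of the $u^\alpha(0)$, and choose $c$ so that the
prescribed sum is $L^2\bar u$. By the law of large numbers, at least half of the
$\Gamma^{L^2}$ assignments of a label $\alpha(a,b)$ to each star satisfy
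\[
\Big|\sum_{a,b}u^{\alpha(a,b)}(0)-L^2\bar u\Big|\le\epsilon L^2 .
\]
For such an assignment, the sum of the active components passes through
$L^2\bar u$ as $\lambda$ runs from $-\lambda_0$ to $\lambda_0$. At that value of
$\lambda$ we have a critical point of $\Phi_0|_Z$ with positive definite Hessian.
Different assignments give different points, which proves the claim. We fix $c$
and $\omega$.

\medskip

To separate depths, we first arrange that the single number $u$ nearly identifies
a minimum of the column. For $\theta=(\theta_0,\theta_1,\theta_2)$ put
\begin{equation}\label{ell}
\begin{split}
\ell_i(\theta)&=\theta_0+\theta_1(\sigma\rho)_i
+\theta_2\left[(\sigma\rho^2)_i+2\rho_i(\sigma\rho)_i\right],\\
\Phi&=\Phi_0+\sum_i\ell_i(\theta)\,x_i ,
\end{split}
\end{equation}
where $\rho^2$ is the vector with components $\rho_k^2$. All active vertices have
the same degree. For them, therefore, the form $\ell_i$ determines
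$\sum_{k\sim i}g_k$ and $\sum_{k\sim i}g_k^2$, and hence $i$. Call a vertex
{\it exceptional} if it shares its form with another vertex. The number of
exceptional vertices is at most twice the number of inactive ones.

The minima found above continue to analytic branches near $\theta=0$. We claim
that for a suitable small real $\theta$, each value of $u$ is taken by at most
\begin{equation}\label{Pi}
\Pi=3^{\#\{{\rm exceptional\ vertices}\}}=e^{O(N^{3/4})}
\end{equation}
of them. Finitely many different analytic functions take different values at a
generic real point. So it suffices to bound the number of branches on which
$u(\theta)$ is one and the same function.

Let $\theta$ and $x$ be complex. The equations $\nabla\Phi=0$ have leading terms
$4x_i^3$, so they always have exactly $3^r$ solutions, counted with multiplicity.
Take a closed ball in ${\mathbb C}^3$ on which no $\ell_i$ vanishes, and let
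$\theta=\Theta\theta'$ with $\theta'$ in this ball and $\Theta\to+\infty$.
Rescaling $x$ by $\Theta^{1/3}$ shows that the solutions are then distinct, and
are given by
\[
x_i=\Theta^{1/3}\left[\zeta_i\left(-\ell_i(\theta')/4\right)^{1/3}+o(1)\right],
\qquad \zeta_i^3=1 .
\]
The solutions therefore form an unramified covering over the complement of a
proper algebraic subset of ${\mathbb C}^3$. That complement is connected and
dense. Continue all our branches along one path in it, from near $\theta=0$ to the
region of large $\Theta$. They stay distinct, so they arrive with different
vectors $\zeta$.

If two branches have the same function $u(\theta)$, this identity survives the
continuation. Letting $\Theta\to\infty$, we find
\[
\sum_i(\zeta_i-\zeta'_i)\left(-\ell_i(\theta')/4\right)^{1/3}=0
\]
throughout the ball. Different forms $\ell_i$ are not proportional, since each
contains $\theta_0$ with coefficient 1. If $i$ is not exceptional, a small loop
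around the plane $\ell_i=0$ therefore multiplies the $i$th cube root by a
nontrivial phase and leaves the others unchanged. This forces $\zeta_i=\zeta'_i$.
At most $\Pi$ vectors $\zeta$ agree at all unexceptional vertices, and the claim
follows. We fix such a $\theta$, and denote by ${\cal X}$ the resulting set of at
least $\frac12\Gamma^{L^2}$ minima of $\Phi$.

\medskip

Now take one column $x^{(j)}$, with sum $u_j$, for each $j\in S=\{1,\dots,q\}$.
Take also one variable $z_{jl}=z_{lj}$ for each pair of distinct labels in $S$.
Put $v_j=u_j+\sum_{l\ne j}z_{jl}$, and
\begin{equation}\label{F}
F=\sum_j\Phi(x^{(j)})+\sum_{j<l}\left[z_{jl}^4-2\nu^2z_{jl}^2
+\nu^3z_{jl}\big(\gamma_0+\gamma_1(v_j+v_l)\big)\right].
\end{equation}
We shall show that for suitable $\gamma_0,\gamma_1,\nu$, the minima of $F$ have at
least
\begin{equation}\label{count}
\frac{|{\cal X}|^q\;2^{q(q-1)/2}}{2\,(q^2\Pi)^q}
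\end{equation}
different depths.

Choose columns $x_*^{(j)}\in{\cal X}$ and signs $e_{jl}=\pm1$, and let
$U_{jl}=u_j+u_l$, evaluated on these columns. Substitute
$x^{(j)}=x_*^{(j)}+\nu^2\hat x^{(j)}$ and $z=\nu\hat z$. As $\nu\to0$, the
polynomial $\nu^{-4}[F-\sum_j\Phi(x_*^{(j)})]$ tends to a positive definite
quadratic form in the $\hat x^{(j)}$, plus
\[
\sum_{j<l}\left[\hat z_{jl}^4-2\hat z_{jl}^2
+(\gamma_0+\gamma_1U_{jl})\,\hat z_{jl}\right].
\]
Let $\psi(h)$ be the depth of $\hat z^4-2\hat z^2+h\hat z$ at its minimum near
$\hat z=1$. The minimum near $-1$ has depth $\psi(-h)$. For small
$\gamma_0,\gamma_1$, fact (i) gives a minimum of $F$ for each choice of columns and
signs, with depth
\[
\sum_j\Phi(x_*^{(j)})+\nu^4\big(E+o(1)\big),\qquad
E=\sum_{j<l}\psi\big(e_{jl}(\gamma_0+\gamma_1U_{jl})\big).
\]
Two choices with different $E$ have different depths for all small $\nu$, whether
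or not their leading terms agree.

As a function of $(\gamma_0,\gamma_1)$, the quantity $E$ determines the multiset of
pairs $(U_{jl},e_{jl})$. To see this, note that $\psi$ is analytic for all real
$h<8/\sqrt{27}$, and has a branch point at $h=8/\sqrt{27}$, where the well
disappears. So neither $\psi(h)+\psi(-h)$ nor $\psi(h)-\psi(-h)$ is a polynomial,
and $\psi$ has nonzero Taylor coefficients of arbitrarily high even and odd
orders. If the coefficient of order $p$ is nonzero, the part of $E$ of degree $p$
gives $\sum e_{jl}^pU_{jl}^m$ for every $m\le p$. Thus $E$ gives all the moments
$\sum U_{jl}^m$ and $\sum e_{jl}U_{jl}^m$, and these determine the multiset. We fix
a small generic $(\gamma_0,\gamma_1)$, at which different multisets have different
values of $E$.

It remains to count multisets. Draw the columns independently and uniformly from
${\cal X}$. An equality $U_{jl}=U_{j'l'}$ between different pairs involves some
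column on one side only, so it has probability at most $\Pi/|{\cal X}|$. Since
$|{\cal X}|$ grows exponentially in $N$, we have $q^4\Pi/|{\cal X}|\to0$. For at
least half of all choices of columns, therefore, the $U_{jl}$ are all different.
Keep only these choices.

Given the multiset, there are at most $q^{2q}$ possibilities for the $q$ numbers
$U_{12},U_{13},\dots,U_{1q},U_{23}$. These numbers determine every $u_j$. There are
then at most $\Pi^q$ possibilities for the columns. The signs are then fixed,
because the $U_{jl}$ are all different. This proves (\ref{count}), and we fix a
sufficiently small $\nu>0$.

\medskip

So far our functions have referred to particular rows. We now obtain $F$ as a limit
of potentials that do not. Expanding (\ref{Phi0}) and (\ref{ell}), and dropping a
constant, we can write
\begin{equation}\label{Phi}
\begin{split}
\Phi={}&\sum_ix_i^4+2\kappa\sum_ix_i^2(\sigma x)_i
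+\frac{\kappa^2r}{2}\sum_ix_i^2+\omega(u-c)^2\\
&+\sum_i\left[\mu(\rho_i)x_i^2+\eta(\rho_i)x_i\right]
+\sum_i\left(\ell_i-\theta_0\right)x_i .
\end{split}
\end{equation}
Here $\mu$ is a polynomial of degree at most one and $\eta$ is a polynomial of
degree at most two, because $g_i$ and $t(g_i)$ are affine functions of $\rho_i$.

Let $\Lambda$ be large and put $\beta=\kappa/\Lambda$. Write $d_i=M_{ii}$, and let
$X$ be the matrix $M$ with its diagonal entries replaced by $-\Lambda d_i$. Define
\[
v_i=\sum_kX_{ik},\qquad P_{ik}=(X^2)_{ik},\qquad
Q_{ik}=(X_{ik})^2-\Lambda^2d_id_k .
\]
With all indices running over the $N$ labels, consider
\begin{equation}\label{W}
\begin{split}
W={}&\sum_{i<k}\left[Q_{ik}^2+2\beta Q_{ik}P_{ik}+\tfrac12\beta^2P_{ik}^2\right]\\
&+\omega\sum_l\Big(\sum_{i\ne l}d_iX_{il}-c\Big)^2\\
&+\sum_{i\ne j}(1-d_j)\left[\mu(v_i/\Lambda)X_{ij}^2
+\eta(v_i/\Lambda)X_{ij}\right]\\
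&+\sum_{i,k}\left[\frac{\theta_1}{2\Lambda^2}\,v_iX_{ik}v_k
+\frac{\theta_2}{\Lambda^3}\,v_iX_{ik}v_k^2\right]\\
&+\sum_{j<l}(1-d_j)(1-d_l)\,X_{jl}\Big[-2\big(\nu^2+\mu(0)\big)X_{jl}-2\eta(0)\\
&\hspace{13em}+\nu^3\big(\gamma_0+\gamma_1(v_j+v_l)\big)\Big].
\end{split}
\end{equation}
This polynomial has degree four in $M$ and is invariant under $S_N$. The graph does
not appear in it. It is not yet even, a defect we shall repair last.

For the moment hold $d_i=1$ on $R$ and $d_i=0$ on $S$, and write
\[
X=\begin{pmatrix}Y&x\\x^T&z\end{pmatrix},\qquad Y=\Lambda\sigma+\xi ,
\]
where $\xi$ and $z$ are symmetric with zero diagonal. For $j\in S$, the row sum
$v_j$ agrees with the one in (\ref{F}). Let $W_0(\xi)$ be the value of $W$ at
$x=z=0$. All the limits below are taken as $\Lambda\to\infty$, coefficient by
coefficient, with everything else fixed.

First we locate the frozen block. For distinct $i,k\in R$ we have
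$Q_{ik}=2\Lambda\sigma_{ik}\xi_{ik}+\xi_{ik}^2$ and
$\beta(Y^2)_{ik}/\Lambda\to\kappa(\sigma^2)_{ik}$. After division by $\Lambda^2$,
the other lines of (\ref{W}) contribute only constants to the limit. Hence
\[
\Lambda^{-2}W_0\to{\rm const}+\sum_{i<k}\left[4\xi_{ik}^2
+4\kappa\,\sigma_{ik}(\sigma^2)_{ik}\,\xi_{ik}\right].
\]
By (i), $W_0$ has a minimum $\xi^*$ with
$\xi^*_{ik}\to-\frac12\kappa\,\sigma_{ik}(\sigma^2)_{ik}$. We put
$\xi=\xi^*+\chi/\Lambda$. Then
\begin{equation}\label{lim}
W_0(\xi)-W_0(\xi^*)\to4\sum_{i<k}\chi_{ik}^2,\qquad
\beta Q_{ik}\to-\kappa^2(\sigma^2)_{ik}.
\end{equation}

Next we evaluate $W-W_0$, starting with the first line of (\ref{W}). For a pair in
$R\times R$ we have $P_{ik}=(Y^2)_{ik}+(xx^T)_{ik}$. Such a pair contributes
\[
\left[2\beta Q_{ik}+\beta^2(Y^2)_{ik}\right](xx^T)_{ik}
+\tfrac12\beta^2\big((xx^T)_{ik}\big)^2
\ \to\ -\kappa^2(\sigma^2)_{ik}(xx^T)_{ik},
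\]
by (\ref{lim}). Since $(\sigma^2)_{ii}=r$, the sum over these pairs tends to
\[
-\frac{\kappa^2}{2}\sum_{j\in S}\left(|\sigma x^{(j)}|^2-r|x^{(j)}|^2\right).
\]
For a pair in $R\times S$ we have $Q_{ij}=x_{ij}^2$ and
$\beta P_{ij}\to\kappa(\sigma x)_{ij}$. These pairs give
\[
\sum_{i\in R,\,j\in S}\left[x_{ij}^4+2\kappa x_{ij}^2(\sigma x)_{ij}\right]
+\frac{\kappa^2}{2}\sum_{j\in S}|\sigma x^{(j)}|^2 .
\]
The terms $|\sigma x^{(j)}|^2$ cancel; this is the reason for the coefficient
$\frac12$ in (\ref{W}). What remains is the first three terms of (\ref{Phi}), for
each column. A pair in $S\times S$ gives $z_{jl}^4$.

The second line of (\ref{W}) gives $\omega(u_j-c)^2$ for each $j\in S$, up to a
constant. Its terms with $l\in R$ belong entirely to $W_0$.

In the third line only $j\in S$ contributes. Also $v_i/\Lambda\to\rho_i$ on $R$,
and $v_i/\Lambda\to0$ on $S$. We obtain the terms in $\mu$ and $\eta$ of
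(\ref{Phi}), together with $2\mu(0)z_{jl}^2+2\eta(0)z_{jl}$ for each pair in $S$.
The fifth line cancels these extra terms and supplies the remaining terms in $z$ of
(\ref{F}).

The fourth line has the form $\Lambda f(X/\Lambda)$, with $f$ a fixed polynomial.
Its contribution to $W-W_0$ therefore tends to the linear term of $f$ in $x$ and
$z$, taken at the matrix whose only nonzero block is $\sigma$. At that matrix the
derivatives with respect to the $z_{jl}$ vanish, and
\[
\frac{\partial f}{\partial x_{ij}}=\theta_1(\sigma\rho)_i
+\theta_2\left[(\sigma\rho^2)_i+2\rho_i(\sigma\rho)_i\right]=\ell_i-\theta_0 .
\]
This is the last term of (\ref{Phi}).

Altogether,
\[
W-W_0(\xi^*)\ \to\ 4\sum_{i<k}\chi_{ik}^2+F(x,z)+{\rm const}.
\]
By (i), for large $\Lambda$ and with the diagonal held fixed, $W$ has minima with at
least as many different depths as in (\ref{count}).

Finally we release the diagonal and restore the symmetry $M\to-M$. Put
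$\bar d=({\rm tr}\,M)/r$, and define
\begin{equation}\label{V}
V(M)=\bar d^{\,4}\,W(M/\bar d)
+K\Big[(\bar d^{\,2}-1)^2+\sum_id_i^2(d_i-\bar d)^2\Big].
\end{equation}
The first term is a homogeneous quartic polynomial, so $V$ is admissible. At our
chosen diagonal $\bar d=1$, the bracket vanishes, and the first term equals $W$.
The linearized equations $\bar d^{\,2}=1$ and $d_i(d_i-\bar d)=0$ force first
$\delta\bar d=0$ and then $\delta d_i=0$ for every $i$. So (ii) applies, and for
large $K$ all our minima persist as minima of $V$, with their depths still
different.

To check stability, note that on matrices with zero diagonal the quartic part of
$V$ is $\sum_{i<k}M_{ik}^4$, plus terms with coefficients $O(1/\Lambda)$. It is
positive definite on these matrices if $\Lambda$ was taken large enough. On every
other matrix the quartic part of the bracket in (\ref{V}) is strictly positive. By
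compactness of the unit sphere, the quartic part of $V$ is positive definite for
large $K$. This property, and the existence of our minima with their different
depths, are preserved under all small changes of the admissible couplings.

It remains to evaluate (\ref{count}). We have $L^2=N/256+O(N^{1/2})$ and
$q=15N/16+O(N^{3/4})$. Using (\ref{Pi}), the logarithm of (\ref{count}) is at least
\[
L^2q\ln\Gamma+\frac{q^2}{2}\ln2-O(N^{7/4})
=\frac{N^2}{2}\left[\frac{255}{256}\ln2+\frac{15}{2048}\ln\frac94\right]
-O(N^{7/4}).
\]
The bracket is $\ln C$, with $C$ as in (\ref{C}). This completes the proof of the
theorem.

\medskip

The construction shows that a matrix with permutation symmetry can store, in one
block of its own expectation value, the couplings felt by the rest. This lets it
form cooperating groups of entries that the symmetry forbids us to write into the
potential. The price is a strong hierarchy among the couplings, which depend on
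$N$. We have given no lower bound on the barriers or on the gaps between depths,
and the theorem does not concern small perturbations of the particular potential of
\cite{SW}. Nor do we claim that $C$ is optimal. The largest possible base is now
known to be greater than 2 and at most 3, and its value remains open.

\begin{thebibliography}{9}
\bibitem{SW} M. Solja\v{c}i\'{c} and F. Wilczek, {\it Minimal potentials with very
many minima}, arXiv:cond-mat/9904190.
\bibitem{Ram} S. Ramgoolam, {\it Permutation invariant Gaussian matrix models},
arXiv:1809.07559.
\bibitem{Arj} Y. Arjevani, {\it Symmetry \& critical points}, arXiv:2408.14445.
\bibitem{DIK} A. Degtyarev, I. Itenberg and V. Kharlamov, {\it On the number of
components of a complete intersection of real quadrics}, arXiv:0806.4077.
\end{thebibliography}

\end{document}
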